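\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\bE}{\mathbf E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
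\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Almost polynomial algebras and coherent Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex manifold and $\cG$ an arbitrary coherent sheaf on it. We classify the sheaves of filtered algebras with associated graded algebra $\Sym\cG$. For $\cG$ locally free, Tortella showed that they correspond to pairs formed by a Lie algebroid structure on $\cG$ and an extension class. In general they correspond to the pairs for which a sequence of obstructions vanishes. We compute the first obstruction and prove that it is the only one on a curve. On surfaces, and whenever $\cG$ modulo torsion has projective dimension at most one, we find exactly the sheaves for which no local obstruction occurs.

These results are sharp. Obstructions of every order occur, and they can cut out any algebraic cone. Every manifold of dimension at least two carries a coherent Lie algebroid that does not embed in its enveloping algebra, and the Poincar\'e--Birkhoff--Witt theorem fails for a saturated foliation of an affine space.
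\end{abstract}

\maketitle

\section{Introduction}

Simpson's moduli spaces of $\Lambda$-modules \cite{Si} depend on a sheaf of filtered algebras $\Lambda$, and one would like to know the possible choices of $\Lambda$. Let $X$ be a connected complex manifold. Following \cite[\S4.1]{To}, we call a sheaf of filtered $\C$-algebras $\Lambda=\bigcup_{i\ge0}\Lambda_{(i)}$ \emph{almost polynomial} if $\Lambda_{(0)}=\cO_X$ and $\Gr\Lambda$ is the symmetric $\cO_X$-algebra of the coherent sheaf $\Gr_1\Lambda$. Fix a coherent sheaf $\cG$ and put $\cS=\Sym_{\cO_X}\cG$. The problem is to classify the pairs $(\Lambda,\Xi)$, where $\Lambda$ is almost polynomial and $\Xi:\Gr\Lambda\to\cS$ is an isomorphism of graded $\cO_X$-algebras.

Extending work of Sridharan \cite{Sr} on Lie algebras and of Beilinson and Bernstein \cite{BB} on the tangent sheaf, Tortella proved:

\begin{theorem}[\cite{To}]\label{thm:To}
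If $X$ is compact K\"ahler and $\cG$ is locally free, the pairs $(\Lambda,\Xi)$ are classified up to isomorphism by a Lie algebroid structure $\cL$ on $\cG$ together with a class $\Sigma\in F^1H^2(\cL,\C)$.
\end{theorem}

The K\"ahler condition is known to be inessential. It only serves to identify $F^1H^2(\cL,\C)$ with the vector space $\bE(\cL)$ of extensions of $\cL$ by $\cO_X$, which is a truncated hypercohomology group on any complex manifold \cite{To,BMRT}. Local freeness enters more seriously, through Rinehart's Poincar\'e--Birkhoff--Witt (PBW) theorem \cite{Ri}. It is not among the axioms above, and it excludes most singular foliations. In this paper we remove it.

For any $\cG$, a pair $(\Lambda,\Xi)$ gives a Lie algebroid structure $\cL$ on $\cG$ and a class $\Sigma=[\Lambda_{(1)}]\in\bE(\cL)$. We call the pairs $(\cL,\Sigma)$ so obtained \emph{realizable}. Let $\cH$ be the first Koszul homology of the linear forms defining $\cS$ in a free presentation of $\cG$ (see \S\ref{sec:koszul}). This graded $\cS$-module depends only on $\cG$, and it vanishes where $\cG$ is locally free.

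\begin{theorem}\label{thm:main}
Let $\cG$ be any coherent sheaf on a complex manifold $X$. To a pair $(\cL,\Sigma)$ are attached canonical $\cS$-linear maps $o_r:\cH\to\cS$ of degree $-r$, for $r\geq1$, each defined when the preceding ones vanish. There is a one to one correspondence between
\begin{itemize}
\item isomorphism classes of pairs $(\Lambda,\Xi)$;
\item pairs $(\cL,\Sigma)$, with $\cL$ a Lie algebroid structure on $\cG$ and $\Sigma\in\bE(\cL)$, for which all the $o_r$ vanish.
\end{itemize}
The map $-o_1$ is the contraction with the image of $\Sigma$ in $\Ext^1(\cG,\cO_X)$, so it is linear in $\Sigma$ and involves neither bracket nor anchor. If $\cS$ has no non-zero local section supported in codimension $\ge2$, for instance if $X$ is a curve, then $o_1$ is the only obstruction.
\end{theorem}

For $\cG$ locally free one has $\cH=0$ and recovers Theorem \ref{thm:To}. On a curve the classification is completely explicit (Corollary \ref{cor:curve}). We next ask for which sheaves the correspondence holds with no condition on $(\cL,\Sigma)$. The hypothesis of the following theorem is satisfied by every coherent sheaf on a surface and by every reflexive sheaf on a threefold.

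\begin{theorem}\label{thm:pd}
Suppose that the stalks of $\cG/\cG_{\rm tors}$ have projective dimension $\le1$. The following are equivalent:
\begin{enumerate}
\item[(i)] over every open subset of $X$, all pairs $(\cL,\Sigma)$ are realizable;
\item[(ii)] the same holds for the pairs whose extension has zero bracket and anchor;
\item[(iii)] for each $x\in X$, if $0\to\cO_x^m\to M\to\cG_x\to0$ is the extension given by a system of generators of $\Ext^1(\cG_x,\cO_x)$, the basis of $\cO_x^m$ is a regular sequence in $\Sym M$.
\end{enumerate}
If the stalks of $\cG$ itself have projective dimension $\le1$, they are also equivalent to
\begin{enumerate}
\item[(iv)] the set $Z_i=\{x:\dim\cG(x)\ge\rk\cG+i\}$ has codimension $\ge i$ for all $i\geq 1$.
\end{enumerate}
\end{theorem}

Thus (i) holds for a torsion free sheaf on a surface exactly when its stalks can be generated by $\rk\cG+2$ elements. For a reflexive sheaf on a threefold the exact bound is $\rk\cG+3$.

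One might hope to keep the shape of Theorem \ref{thm:To} for all coherent sheaves by replacing $\bE(\cL)$ with a suitable subspace. This is impossible.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(a)] Let $\Theta:\C^m\to\C^q$ be any homogeneous polynomial map of degree $r\ge1$. There are a coherent Lie algebroid $\cL$ on a projective space and a linear injection $t\mapsto\Sigma_t$ of $\C^m$ into $\bE(\cL)$ such that $o_1,\dots,o_{r-1}$ vanish for all $t$, and
\[
(\cL,\Sigma_t)\text{ is realizable}\iff o_r=0\iff\Theta(t)=0 .
\]
\item[(b)] Every complex manifold of dimension $\ge2$ carries a coherent Lie algebroid $\cL$, isomorphic to $\cT_X$ outside one point, such that no pair $(\cL,\Sigma)$ is realizable. The map from $\cL$ to its enveloping algebra is not injective.
\item[(c)] For some $n$ there is an involutive coherent subsheaf $\cF\subset\cT_{\C^n}$, with torsion free quotient, for which the PBW theorem fails; that is, $(\cF,0)$ is not realizable.
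\end{enumerate}
\end{theorem}

By (a), the sequence of obstructions cannot be truncated. By (b), $o_1$ is the only obstruction for all coherent sheaves on $X$ if and only if $\dim X\leq1$. The same example shows that (i) and (ii) are equivalent for all coherent sheaves on $X$ if and only if $\dim X\le2$, and that Theorem \ref{thm:pd} is false in projective dimension two. Beyond its range we do not characterize the sheaves satisfying (i).

Enveloping algebras of extensions of general Lie algebroids are constructed by Langer \cite[\S2.2]{La}, following \cite{BB}; he deduces from Rinehart's theorem that a torsion free Lie algebroid embeds in its enveloping algebra. For Lie algebras over rings containing $\mathbb Q$ the PBW theorem needs no hypothesis on the module, by Cohn \cite{Co}; parts (b) and (c) show that an anchor destroys this, even over a smooth base. Lambre, Ospel and Vanhaecke \cite{LOV} prove the PBW theorem for the K\"ahler differentials of a class of singular Poisson algebras. The idea of controlling PBW by an invariant of a free presentation of the module goes back to Higgins \cite{Hi}, and our obstructions express the usual criterion for flatness by lifting of relations. The equivalence of (iii) and (iv) is known commutative algebra \cite{Av,HR}.

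Section 2 collects the definitions and known results that we use. Theorems \ref{thm:main} and \ref{thm:pd} are proved in Section 3, and Section 4 contains the three examples that make up Theorem \ref{thm:sharp}.

\section{Coherent Lie algebroids}

\subsection{Lie algebroids and enveloping algebras}

A \emph{Lie--Rinehart algebra} over a commutative $\C$-algebra $A$ is an $A$-module $L$ with a $\C$-Lie bracket and an $A$-linear Lie algebra map $\rho:L\to\Der A$, the anchor, such that $[u,av]=a[u,v]+u(a)v$. Here $u(a)$ means $\rho(u)(a)$. A \emph{Lie algebroid} on $X$ is a coherent sheaf with such a structure over $\cO_X$, with anchor in $\cT_X$. An \emph{ideal} is a submodule which is a Lie ideal and has zero anchor.

The enveloping algebra $U(L)$ is filtered, and there is a surjection $\Sym_AL\to\Gr U(L)$. We say that \emph{PBW holds} for $L$ if it is bijective. For an ideal $K$ one has $U(L/K)=U(L)/KU(L)$. If a $\C$-Lie algebra $\fg$ acts on $A$ by derivations, then $A\otimes\fg$ is a Lie--Rinehart algebra, with enveloping algebra the smash product $A\#U(\fg)$. Unadorned tensor products are over $\C$.

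\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item {\rm(Rinehart \cite{Ri})} PBW holds if $L$ is a projective $A$-module.
\item {\rm(Cohn \cite{Co})} If the anchor is zero, then PBW holds and symmetrization $\Sym_AL\to U(L)$ is an isomorphism of filtered modules.
\end{enumerate}
\end{theorem}

\subsection{Lie algebroid extensions}

\begin{definition}
An \emph{extension} of $L$ is an exact sequence of Lie--Rinehart algebras $0\to A\to E\to L\to0$ in which the image $c$ of $1\in A$ is central. Extensions of a Lie algebroid $\cL$ by $\cO_X$ are defined likewise. Their equivalence classes form the vector space $\bE(\cL)$ under Baer sum.
\end{definition}

For $\cL$ locally free, $\bE(\cL)=\mathbb H^2(X,\Omega_\cL^{\ge1})$; see \cite[\S4.2]{To} and \cite[\S3]{BMRT}. Suppose more generally that $\cL$ is locally free outside an analytic set $Z$ of codimension $\ge3$, as a reflexive sheaf is, and let $j$ be the inclusion of $X\setminus Z$. Then $j_*\cO=\cO_X$ and $R^1j_*\cO=0$ by \cite{Sc}. Hence $\cE\mapsto j_*\cE\times_{j_*j^*\cL}\cL$ is inverse to the restriction of extensions, and
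\[
\bE(\cL)=\mathbb H^2(X\setminus Z,\Omega_\cL^{\ge1}).
\]

\subsection{Koszul homology of a coherent sheaf}\label{sec:koszul}

For $A$-modules $N\subset M$, let $H(N,M)$ be the middle homology of
\[
\textstyle\bigwedge^2_AN\otimes_A\Sym M\longrightarrow N\otimes_A\Sym M\longrightarrow\Sym M .
\]
It is a graded $\Sym(M/N)$-module, where $N$ has degree $1$. It vanishes if $N$ is a free direct summand of $M$. It also vanishes if $N$ has a basis $(n_i)$ which is a regular sequence in $\Sym M$, or for which $\Sym M$ is free over $\C[n_i]$.

Given a module $G$, write $G=P/K$ with $P$ free, of any rank, and put $H(G)=H(K,P)$. A map of presentations $\phi:P\to P'$ induces an isomorphism that does not depend on $\phi$. Indeed, the presentation $P\oplus P'$ arises from either summand by adding a free module mapped to zero, which tensors the Koszul complex with a complex homotopy equivalent to $A$. So both inclusions $i,i'$ induce isomorphisms, and $H(\phi)=H(i')^{-1}H(i)$ because $(\phi,1)i=\phi$ and $(\phi,1)i'=1$.

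The construction commutes with localization. Applied to the presentation $\cO_X\otimes\cG\to\cG$, it gives the sheaf $\cH$, whose stalks are the finitely generated $\cS_x$-modules $H(\cG_x)$.

Let $0\to Ac\to E\to G\to0$ be an extension of modules. Lift $P\to G$ to $\pi:P\to E$, and write $\pi(k)=\gamma(k)c$ for $k\in K$. The \emph{contraction} with $E$ is
\begin{equation}\label{eq:iota}
\iota_E:H(G)\to\Sym G,\qquad \Big[\sum k_j\otimes p_j\Big]\mapsto\sum\gamma(k_j)\,\bar p_j .
\end{equation}
It depends only on the class of $E$ in $\Ext^1(G,A)$. For if $\gamma$ extends to $P$, it defines a derivation of $\Sym P$, and applying this to $\sum k_jp_j=0$ shows that \eqref{eq:iota} is zero.

\section{Sheaves of filtered algebras}

In this section $A$ is a local ring $\cO_{X,x}$ or its localization at a prime, $E$ is an extension of $L$, and $S=\Sym_AL$. The constructions of \S\ref{sec:rees} and \S\ref{sec:obs} involve no choices. They apply equally to sheaves and commute with taking stalks.

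\subsection{From extensions to algebras}\label{sec:rees}

Let $R=R(E)$ be the graded $\C$-algebra generated by the ring $A$ in degree $0$ and by $E$ in degree $1$, with relations
\begin{equation}\label{eq:rel}
a\cdot u=au,\qquad u\cdot a=au+u(a)c,\qquad u\cdot v-v\cdot u=c\cdot[u,v]
\end{equation}
for $a\in A$ and $u,v\in E$. The element $c$ is central and $R/cR=S$. If $E$ has zero bracket and anchor, then $R=\Sym E$. Put $\Lambda_E=R/(c-1)R$, filtered by the images of the $R_n$. For the trivial extension, $\Lambda_E=U(L)$.

\begin{lemma}\label{lem:rees}
The following are equivalent:
\begin{enumerate}
\item $c$ is not a zero divisor in $R$;
\item the surjection $S\to\Gr\Lambda_E$ is bijective;
\item $E=\Lambda_{(1)}$, as an extension, for a filtered algebra $\Lambda$ with $\Gr\Lambda=S$.
\end{enumerate}
In {\rm(3)} the identity of $E$ extends to an isomorphism $\Lambda_E\cong\Lambda$.
\end{lemma}

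\begin{proof}
Let $I\subset R$ be the ideal of elements killed by a power of $c$. A homogeneous element lies in $(c-1)R$ exactly when it lies in $I$, so $\Gr\Lambda_E=R/(cR+I)$. If $I\subset cR$, then $I=cI$, and $I=0$ by degree. Thus (1) and (2) are equivalent, and they clearly imply (3). Given (3), the relations \eqref{eq:rel} with $c=1$ hold in $\Lambda$, which gives a filtered map $\Lambda_E\to\Lambda$. The composite $S\to\Gr\Lambda_E\to\Gr\Lambda=S$ is the identity, so both maps are bijective.
\end{proof}

We then call $E$ \emph{realizable}. By the lemma, $(\Lambda,\Xi)$ is determined up to isomorphism by $(\cL,\Sigma)$, and a pair $(\cL,\Sigma)$ is realizable exactly when all the stalks of its extension are.

\subsection{The obstructions}\label{sec:obs}

Write $\ker c$ for the annihilator of $c$ in $R$; it is an $S$-module.

\begin{lemma}\label{lem:delta}
Let $E'$ be a realizable extension of $L'$, and let $E'\to E$ be a surjective morphism preserving $c$. Regard its kernel $N$ as a submodule of $L'$. There is a natural $S$-linear surjection $\delta:H(N,L')\to\ker c$ of degree $-1$.
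\end{lemma}

\begin{proof}
Put $R'=R(E')$ and $J=NR'$. Elements $n\in N$ commute with $A$, and $un-nu=c[u,n]\in cN$ for $u\in E'$. Hence $J$ is a two-sided ideal, $R=R'/J$, and
\begin{equation}\label{eq:comm}
yn-ny\in cJ\qquad(y\in R',\ n\in N).
\end{equation}
Multiplication defines a surjection $\mu:N\otimes_AR'\to J$. Lift a cycle $z\in N\otimes_A\Sym L'$ to $\tilde z\in N\otimes_AR'$. Then $\mu(\tilde z)=cy$ for a unique $y\in R'$, and we set $\delta(z)=y\bmod J$. Two lifts differ by a multiple of $c$, which changes $y$ by an element of $J$. The map $\delta$ is right $R'$-linear. It kills the boundaries, since $n\otimes n'-n'\otimes n$ gives $y=[n,n']\in N$. Finally, if $cy\in J$, then $cy=\mu(\tilde z)$ for some $\tilde z$, whose reduction modulo $c$ is a cycle. So $\delta$ is onto $\ker c$.
\end{proof}

There is a canonical choice of $E'$. Let $\fg$ be $E$ regarded as a $\C$-Lie algebra, let $P=A\otimes\fg$, and let $\pi:P\to E$ be multiplication. Take for $E'$ the trivial extension $Ac\oplus P$, which is realizable by Theorem \ref{thm:known}. With $K$ and $\gamma$ as in \eqref{eq:iota}, we have $N=\{k-\gamma(k)c:k\in K\}$, and we obtain a canonical surjection $\delta:H(L)\to\ker c$.

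Suppose that $\ker c\subset c^{r-1}R$, which is no condition for $r=1$. For $1\le j\le r-1$ the surjection $c:c^{j-1}R/c^jR\to c^jR/c^{j+1}R$ is then injective, since $cy=c^{j+1}y'$ gives $y-c^jy'\in\ker c\subset c^jR$. We can therefore define
\[
o_r:H(L)\xrightarrow{\ \delta\ }c^{r-1}R/c^rR\cong S .
\]
As $\delta$ is surjective, induction gives
\begin{equation}\label{eq:or}
o_1=\dots=o_r=0\iff\ker c\subset c^rR .
\end{equation}
Since $\bigcap_rc^rR=0$, all the $o_r$ vanish exactly when $E$ is realizable. With Lemma \ref{lem:rees}, this proves the correspondence in Theorem \ref{thm:main}.

If $H(L)$ is generated in degrees $\le d$, only $o_1,\dots,o_d$ can be non-zero. Since $H(L)$ is a torsion $A$-module, there is no obstruction when $S$ is torsion free; this also follows from Rinehart's theorem at the generic point.

We now use the smoothness of $X$ to compute the first obstruction.

\begin{proposition}\label{prop:o1}
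For $A=\cO_{X,x}$ one has $o_1=-\iota_E$.
\end{proposition}

\begin{proof}
Choose coordinates, and let $\dv u$ be the divergence of $\rho(u)$, for $u\in P$. Then $\dv(au)=a\dv u+u(a)$ and $\dv[u,v]=u(\dv v)-v(\dv u)$. By these identities, the formulas
\[
\sigma(a)=a,\qquad\sigma(ac+u)=-ac+u+(\dv u)c
\]
respect \eqref{eq:rel} with the order of products reversed. They define an anti-involution $\sigma$ of $R'=R(Ac\oplus P)$, a form of the usual formal adjoint. It is the identity modulo $c$, and it fixes $K$ because $\rho(K)=0$.

Let $z=\sum k_j\otimes p_j$ be a cycle, and lift $p_j$ to a $\sigma$-invariant element $\tilde p_j\in R'$. The element $\frac12\sum(k_j\tilde p_j+\tilde p_jk_j)$ is $\sigma$-invariant and has the form $cy$. Then $\sigma(y)=-y$, while $\sigma(y)\equiv y$ modulo $c$; hence $y\in cR'$. Put $n_j=k_j-\gamma(k_j)c$. By \eqref{eq:comm}, modulo $cJ+c^2R'$ we have
\[
\sum n_j\tilde p_j\equiv\tfrac12\sum(n_j\tilde p_j+\tilde p_jn_j)\equiv-c\sum\gamma(k_j)\tilde p_j .
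\]
Dividing by $c$ gives the assertion.
\end{proof}

\subsection{Projective dimension one}

Say that a module $G$ has \emph{property} (C) if, for every extension of modules $0\to Ac\to E\to G\to0$, the element $c$ is not a zero divisor in $\Sym E$. An extension of $\cG_x$ spreads to a neighbourhood of $x$, so condition (ii) of Theorem \ref{thm:pd} says that all stalks of $\cG$ have property (C).

\begin{lemma}\label{lem:free}
Let $G$ have property {\rm(C)}, and let $0\to F\to M\to G\to0$ be exact, where $F$ is free on a possibly infinite basis $(c_i)$. Then $\Sym M$ is free over the polynomial ring $\C[c_i]$.
\end{lemma}

\begin{proof}
Lift a homogeneous $\C$-basis of $\Sym G$ to homogeneous elements $s_\nu\in\Sym M$. They generate $\Sym M$ over $\C[c_i]$, by induction on the degree. Suppose that $\sum p_\nu s_\nu=0$ is a non-trivial homogeneous relation, and choose complex numbers $\alpha=(\alpha_i)$ at which some $p_\nu$ is non-zero. Let $E$ be the push-out of $M$ along $c_i\mapsto\alpha_ic$. In $\Sym E$ we get $\sum p_\nu(\alpha)c^{\deg p_\nu}s_\nu=0$. This is impossible, since $c$ is not a zero divisor and the $s_\nu$ are independent modulo $c$.
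\end{proof}

Let $T$ be the torsion submodule of $L$, and $E_T$ its preimage in $E$. The anchor vanishes on $T$. If $am=0$, then $a^2[u,m]=[u,a^2m]-2u(a)am=0$. So $T$ and $E_T$ are ideals.

\begin{proposition}\label{prop:tors}
The extension $E$ is realizable in each of the following cases:
\begin{enumerate}
\item $L/T$ is free and $c$ is not a zero divisor in $\Sym E_T$;
\item $L/T$ has projective dimension $\le1$ and $L$ has property {\rm(C)}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi:P=A\otimes\fg\to E$ be as above. Since $E_T$ has zero anchor, the adjoint action makes it a representation of $P$. The semidirect product $E'=E_T\oplus P$ is an extension of $L'=T\oplus P$, and $(b,p)\mapsto b+\pi(p)$ is a surjective morphism $E'\to E$. Its kernel $N$ projects isomorphically onto $\ker(P\to L/T)$. In both cases this module is projective, and hence free, as $A$ is local.

In case (1), the map $N\to P$ is a split injection. So $N$ is a direct summand of $L'$, and $H(N,L')=0$.

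In case (2), apply Lemma \ref{lem:free} to $0\to Ac\oplus N\to E'\to L\to0$. If $(n_i)$ is a basis of $N$, then $\Sym E'=\Sym E_T\otimes\Sym\fg$ is free over $\C[c,n_i]$. It follows that $c$ is not a zero divisor in $\Sym E_T$, and that $\Sym L'$ is free over $\C[n_i]$. Again $H(N,L')=0$.

By Lemma \ref{lem:delta} it remains to see that $E'$ is realizable. The symmetrization isomorphism $\Sym E_T\to U(E_T)$ of Theorem \ref{thm:known} commutes with multiplication by the central element $c$. It therefore identifies the filtered modules $\Sym E_T/(c-1)$ and $\Lambda_{E_T}=U(E_T)/(c-1)$. Since $c$ is not a zero divisor in $\Sym E_T$, we get $\Gr\Lambda_{E_T}=\Sym T$. Now $\fg$ acts on $\Lambda_{E_T}$ by derivations preserving the filtration. Give $\Lambda_{E_T}\#U(\fg)$ the tensor product filtration. Its graded algebra is $\Sym T\otimes\Sym\fg=\Sym L'$, and its part of order $\leq1$ is $E'$. We conclude by Lemma \ref{lem:rees}.
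\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pd}]
Clearly (i) implies (ii). Condition (ii) implies (i) by Proposition \ref{prop:tors}, and (iii) by Lemma \ref{lem:free}. Assume (iii). Any module extension $E$ of $\cG_x$ is a push-out of $M$, so it is a quotient of $E'=Ac\oplus M$ by a submodule that projects isomorphically onto $A^m\subset M$. Give $E'$ and $E$ the zero bracket and anchor. Since $H(A^m,M)=0$, Lemma \ref{lem:delta} gives (ii).

Finally, suppose that $\cG$ has a resolution $0\to\cO^m\to\cO^n\to\cG\to0$ on an open set $U$. In (iii) we may take $M=\cO_x^n$. The $m$ relations are linear forms defining a conical analytic set $V\subset U\times\C^n$ with fibres $\cG(x)^*$, and
\[
\dim V=\max_{i\ge0}\,\big(\dim(Z_i\cap U)+\rk\cG+i\big),
\]
empty sets being omitted. Regularity of a homogeneous sequence in $\Sym\cO_x^n$ can be tested in the local ring of $U\times\C^n$ at $(x,0)$, which is regular. So (iii) holds on $U$ exactly when $V$ has codimension $m$, that is, when $\dim V=\dim X+\rk\cG$. This is (iv).
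\end{proof}

\subsection{Codimension one}

Let $A$ be a discrete valuation ring with parameter $t$. Write $T=\bigoplus_{i=1}^sA/(t^{a_i})$ with $a_1\le\dots\le a_s$, and put $a_0=0$. We may assume $s\geq1$, since otherwise $L$ is free. Lift the generators $e_i$ of $T$ to $\tilde e_i\in E$, so that $t^{a_i}\tilde e_i=g_ic$ with $g_i\in A$.

Suppose that $\iota_E=0$. For $i<s$, the relations $k_i=t^{a_i}e_i$ give the cycle $k_i\otimes t^{a_s-a_i}e_s-k_s\otimes e_i$. Its contraction is $t^{a_s-a_i}g_ie_s-g_se_i\in L$. Hence
\begin{equation}\label{eq:dvr}
g_i\in(t^{a_i})\ \text{ for }i<s,\qquad g_s\in(t^{a_{s-1}}).
\end{equation}

Now assume \eqref{eq:dvr}. Changing the lifts, we can make $g_i=0$ for $i<s$. The module $T'=\bigoplus_{i<s}A/(t^{a_i})$ is killed by $t^{a_s}$ and by $g_s$, so
\[
\Sym E_T=A[\tilde e_s,c]/(t^{a_s}\tilde e_s-g_sc)\ \oplus\ (\Sym^{>0}T')[\tilde e_s,c].
\]
Multiplication by $c$ is injective on both summands, and $E$ is realizable by Proposition \ref{prop:tors}.

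Return to $A=\cO_{X,x}$ and suppose that $o_1=0$. By Proposition \ref{prop:o1} and the above, $E_{\mathfrak p}$ is realizable for each prime $\mathfrak p$ of height one. The maps $S\to\Gr\Lambda_E\to\Gr\Lambda_{E_{\mathfrak p}}=S_{\mathfrak p}$ show that every element of the kernel of $S\to\Gr\Lambda_E$ is supported in codimension $\ge2$. This completes the proof of Theorem \ref{thm:main}. For curves we have obtained:

\begin{corollary}\label{cor:curve}
Let $\cG$ be any coherent sheaf on a Riemann surface. For a point $x$ with local parameter $t$, let $b_x=a_{s-1}$ be the second largest exponent in the torsion of $\cG_x$, with $b_x=0$ if this torsion is cyclic. The isomorphism classes of pairs $(\Lambda,\Xi)$ correspond bijectively to the pairs $(\cL,\Sigma)$ such that, for every $x$, the image of $\Sigma$ in $\Ext^1(\cG_x,\cO_x)$ is divisible by $t^{b_x}$.
\end{corollary}

\section{Examples}

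\subsection{Obstructions of every order}

We prove Theorem \ref{thm:sharp}(a). Consider an affine space with coordinates $g_{ij}$ and $p_{i,\beta}$, where $1\le i\le r$, $0\le j\le m$ and $\beta\in\{0,\dots,m\}^{r-1}$. Let $X$ be its projective completion. For a word $\alpha\in\{0,\dots,m\}^r$, let $\alpha(i)$ be $\alpha$ with the $i$-th letter deleted, and put
\[
w_\alpha=\sum_{i=1}^rg_{i\alpha_i}\,p_{i,\alpha(i)},\qquad
w(t)=\sum_{\alpha\in\{1,\dots,m\}^r}t_{\alpha_1}\cdots t_{\alpha_r}w_\alpha\quad(t\in\C^m).
\]
No monomial occurs in two of the $w_\alpha$. So there is a linear map $\theta$ from their span to $\C^q$ such that $\theta(w(t))=\Theta(t)$ for all $t$, and $\theta(w_\alpha)=0$ whenever $\alpha$ contains the letter $0$. Set
\[
W=\ker\theta,\qquad B=\C[g,p]/\big((g)^2+(p)^2+W\big),\qquad \cG=B\oplus\bigoplus_{i=1}^r\cO_{Y_i},
\]
where $B$ is supported at the origin and $Y_i$ is the hyperplane $g_{i0}=0$. Let $\Sigma_t$ be the extension with component $0$ on $B$ and components
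\[
h_i=\sum_{j\ge1}t_jg_{ij}\in H^0(\cO_{Y_i}(1))=\Ext^1(\cO_{Y_i},\cO_X).
\]
All brackets and anchors are zero. The map $t\mapsto\Sigma_t$ is linear and injective.

The sheaf $\bigoplus\cO_{Y_i}$ satisfies (iv) of Theorem \ref{thm:pd}, so only the origin matters. There, with $\varepsilon$ the generator of $B$ and $\ell_i=g_{i0}e_i-h_ic$, we have
\[
R=\Sym E=A[e_1,\dots,e_r,c]/(\ell_i)\ \oplus\ \bigoplus_{n\ge1}R_B\,\varepsilon^n,\qquad R_B=B[e_1,\dots,e_r,c]/(\ell_i).
\]
On the first summand $c$ is injective, again by Theorem \ref{thm:pd}. As in Lemma \ref{lem:delta}, its kernel on $R_B$ consists of the elements $c^{-1}\sum\ell_i\tilde b_i$, where the $\tilde b_i\in B[e,c]$ lift elements $b_i\in B[e]$ with $\sum g_{i0}e_ib_i=0$. Such an element equals $-\sum h_ib_i$, whatever the lifts.

We determine these relations. The part of $b_i$ in $(g)B[e]$ is killed by all the $g_{lj}$, and can be discarded. The part in $\C[e]$ is zero, since the $g_{i0}$ are independent in $B$. So we may take the $b_i$ linear in the $p$'s. Computed in $\C[g,p,e]$, the sum $\sum g_{i0}e_ib_i$ then lies in $W\otimes\C[e]$ and involves no $g_{ij}$ with $j\geq1$. It is therefore $\phi(e)w_{0\dots0}$ for some polynomial $\phi$, and $e_ib_i=\phi\,p_{i,0\dots0}$ for all $i$. Thus $\phi$ is divisible by $e_1\cdots e_r$, and the relation is a multiple of the one given by $b_i=p_{i,0\dots0}\prod_{l\ne i}e_l$.

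To lift this relation, put $s_{i0}=e_i$ and $s_{ij}=-t_jc$ for $j\ge1$, so that $\ell_i=\sum_jg_{ij}s_{ij}$. Writing $\beta=(\beta_l)_{l\neq i}$, let $\tilde b_i=\sum_\beta p_{i,\beta}\prod_{l\ne i}s_{l\beta_l}$. In $B[e,c]$ we have
\[
\sum_i\ell_i\tilde b_i=\sum_\alpha s_{1\alpha_1}\cdots s_{r\alpha_r}w_\alpha=(-c)^rw(t).
\]
Hence $\ker c\subset R$ is generated by $c^{r-1}w(t)\varepsilon$. By \eqref{eq:or}, $o_1,\dots,o_{r-1}$ vanish, and the image of $o_r$ is generated by $w(t)\varepsilon\in S$. This element is zero exactly when $\Theta(t)=0$, and in that case $\ker c=0$. This proves (a).

\subsection{A Lie algebroid associated to no algebra}\label{sec:bad}

Let $A$ now be a polynomial ring with its standard grading, and let $x,y$ be two of the variables. Take a homogeneous $f\ne0$ and homogeneous derivations $v_1,v_2,v_3$ of the same degree $D-1\ge0$ such that
\begin{equation}\label{eq:nine}
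\text{the nine elements }x^2v_i(f),\ xy\,v_i(f),\ y^2v_i(f)\text{ are linearly independent in }A/(f).
\end{equation}
We shall use two such choices:
\begin{enumerate}
\item[(I)] $f=x^9-y^9$ and $v_i=x^{3i-3}y^{9-3i}\partial_x$, in any number $n\ge2$ of variables;
\item[(II)] $A=\C[x,y,g_1,g_2,g_3,f]$ and $v_i=g_i\partial_f$.
\end{enumerate}
In (I) the nine elements are $9x^8$ times the monomials of degree $8$ in $x,y$, so \eqref{eq:nine} holds.

Let $V=\C x\oplus\C y$. Let $\fg=\bigoplus_{j\geq1}\fg_j$ be the free Lie algebra on $\fg_1=V^{\oplus3}$, and write $e_i(u)$ for the element $u\in V$ of the $i$-th summand. Let $e_i(u)$ act on $A$ as $uv_i$. The Lie--Rinehart algebra $P=A\otimes\fg$ is graded, with $\fg_j$ in degree $jD$. The elements
\[
\kappa_i=x\,e_i(y)-y\,e_i(x),\qquad k_i=f\kappa_i
\]
have zero anchor. The ideal $K$ generated by the $k_i$ is the $A$-span of the brackets $[\xi_1,[\dots,[\xi_r,k_i]\dots]]$ with $r\geq0$ and $\xi_j\in\fg_1$. Put $d=3D+\deg f+1$.

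\begin{proposition}\label{prop:w}
There is an element $w\in P$ of degree $d$ which does not lie in $K$, but lies in the two-sided ideal of $U(P)$ generated by $k_1,k_2,k_3$.
\end{proposition}

\begin{proof}
Let $\langle\, ,\rangle$ be the alternating form on $V$ with $\langle x,y\rangle=1$, and put
\[
\beta(u_0,u_1;u_2,u_3)=\langle u_0,u_2\rangle\langle u_1,u_3\rangle+\langle u_0,u_3\rangle\langle u_1,u_2\rangle .
\]
This is symmetric in $u_0,u_1$ and in $u_2,u_3$, and its cyclic sum over $u_1,u_2,u_3$ is zero. Write $\sum_{(u,u')}F(u,u')$ for $F(x,y)-F(y,x)$. One checks that
\begin{equation}\label{eq:trace}
\sum_{(u,u')}\beta(u,s;s',u')=3\langle s,s'\rangle,\qquad\sum_{(s,s')}\langle s,s'\rangle=2 .
\end{equation}

We first construct a $\C$-linear form $\lambda$ on $P$ that kills $K$. We require it to vanish in degrees other than $d$, on $A\otimes\fg_j$ for $j\ne2,3$, and on $fA\otimes\fg_2$. With $\epsilon_{ijl}$ the alternating symbol, we also require
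\begin{align*}
\lambda\big(u_0u_1v_i(f)\,[e_j(u_2),e_l(u_3)]\big)&=\epsilon_{ijl}\,\beta(u_0,u_1;u_2,u_3),\\
\lambda\big(fu_0\,[e_i(u_1),[e_j(u_2),e_l(u_3)]]\big)&=-2\epsilon_{ijl}\,\beta(u_0,u_1;u_2,u_3).
\end{align*}
Such a form exists by \eqref{eq:nine}, because the right-hand sides respect antisymmetry and the Jacobi identity.

Modulo $A\otimes\fg_1+fA\otimes\fg_2$, the degree $d$ part of $K$ is spanned over $\C$ by the elements $[e_i(s),[e_j(s'),k_l]]$ with $s,s'\in V$. Modulo the same subspace, such an element equals
\[
\sum_{(u,u')}\Big(fu\,[e_i(s),[e_j(s'),e_l(u')]]+us\,v_i(f)[e_j(s'),e_l(u')]+us'v_j(f)[e_i(s),e_l(u')]\Big).
\]
By \eqref{eq:trace}, $\lambda$ takes on it the value $(-6+3+3)\epsilon_{ijl}\langle s,s'\rangle=0$. So $\lambda(K)=0$.

We now construct $w$. Let $\sum'$ denote summation over $(u,u')$, over $(s,s')$, and over $i,j,l$ with the sign $\epsilon_{ijl}$. In $U(P)=A\#U(\fg)$ put
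\[
w={\sum}'e_i(s)\cdot fu\,e_j(u')\cdot e_l(s')-{\sum}'v_i(u)e_j(u')\cdot fs\,e_l(s').
\]
The middle factor of the first term sums to $k_j$, and the last factor of the second sums to $k_l$. So $w$ lies in the required two-sided ideal. Consider also
\begin{gather*}
\tau_1={\sum}'fu\,e_i(u')e_j(s)e_l(s'),\qquad \tau_2={\sum}'fu\,e_i(s)e_j(u')e_l(s'),\\
\tau_3={\sum}'fu\,e_i(s)e_j(s')e_l(u').
\end{gather*}
When the functions in $w$ are moved to the left, the terms with coefficient $fs\,v_i(u)$ cancel, and we find
\[
w=\tau_2+{\sum}'us\,v_i(f)\,e_j(u')e_l(s')+w_1,\qquad w_1\in A\otimes\fg_1 .
\]
Since $\bigwedge^3V=0$, we have $\tau_1-\tau_2+\tau_3=0$. Expanding the double bracket therefore gives
\[
{\sum}'fu\,[e_i(s),[e_j(s'),e_l(u')]]=\tau_3+\tau_2+\tau_2+\tau_1=3\tau_2 .
\]
Exchanging $(j,u,u')$ with $(l,s,s')$ in the second term of $w$, we arrive at
\[
w=\tfrac13{\sum}'fu\,[e_i(s),[e_j(s'),e_l(u')]]+\tfrac12{\sum}'us\,v_i(f)\,[e_j(u'),e_l(s')]+w_1 .
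\]
Thus $w\in P$. By \eqref{eq:trace}, $\lambda(w)=\frac13(-2)\cdot36+\frac12\cdot36=-6$, so $w\notin K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(b)}]
Take choice (I) with $n=\dim X$. Put $L^0=P/K$, let $\mathfrak d$ be the module of derivations of $A$ of positive degree, and form the fibre product
\[
L=(L^0/L^0_{>d})\times_{\mathfrak d/\mathfrak d_{>d}}\mathfrak d .
\]
This is a graded Lie--Rinehart algebra, whose anchor is the second projection. The morphism $L^0\to L$ is bijective in degrees $\le d$, and the anchor $L\to\Der A$ is bijective in degrees $>d$. So the kernel and cokernel of the anchor have finite length and are supported at the origin. Identify a ball around the origin with an open subset of $X$. The analytic sheaf of $L$ glues with $\cT_X$ to a coherent Lie algebroid $\cL$ on $X$.

A finitely generated graded $A$-module injects into its analytic stalk at the origin. Hence the image of $w$ in the stalk $\cL_0$ is non-zero. Its image in $U(\cL_0)$ is zero by Proposition \ref{prop:w}.

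Suppose that $E$ is a realizable extension of $\cL_0$. We claim that the $e_i(x),e_i(y)$ have lifts to $E$ for which the corresponding lifts $\tilde\kappa_i$ satisfy $f\tilde\kappa_i=0$. If $n\ge3$, the description of the anchor gives $\Ext^1(\cL_0,\cO_0)=0$, and we use a splitting of $E$ as a module.

If $n=2$, take any lifts and write $f\tilde\kappa_i=\gamma_ic$. A power of $y$ kills $\kappa_i$ in $L$, so it multiplies $\gamma_i$ into $(f)$. Hence $\gamma_i=fh_i$, and by changing the lifts we can make the $h_i$ constant. In the symmetric algebra one has $\tau_1=-\tau_2=\tau_3$, so these three elements vanish there. It follows that $\sum\epsilon_{ijl}\,k_i\otimes\omega_{jl}$ is a Koszul cycle, where $\omega_{jl}=e_j(x)e_l(y)-e_j(y)e_l(x)$. Proposition \ref{prop:o1} now gives
\[
f\,(h_1\omega_{23}+h_2\omega_{31}+h_3\omega_{12})=0\quad\text{in }\Sym^2L .
\]
This element has degree $2D+9$. The map $P\to L$ is bijective in degrees $\le D+9$, and both modules vanish in degrees $<D$. So the equation already holds in $\Sym^2P$, and all $h_i$ are zero. This proves the claim.

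Since $\fg$ is free, the lifts extend to a morphism $P\to E$, and then to an algebra map $U(P)\to\Lambda_E$ which kills the $k_i$. It therefore kills $w$. But $E$ embeds in $\Lambda_E$, and the image of $w$ in $E$ is non-zero because its image in $\cL_0$ is. This is a contradiction.
\end{proof}

For $n\ge3$ all local module extensions of this $\cL$ by $\cO_X$ split. So $\cL$ satisfies (ii) and (iii) of Theorem \ref{thm:pd}, but not (i). For $n=3$ its quotient by torsion has projective dimension two, as announced in the introduction.

\subsection{A saturated foliation}

We prove Theorem \ref{thm:sharp}(c) by removing the torsion from the previous example, at the cost of more variables.

Let $\mathcal B$ be the class of Lie--Rinehart algebras $L=P/K$ of the following kind. The base is $A=B[f]$, with $B$ a polynomial ring. One has $P=A\otimes\fn$, where $\fn=\bigoplus_{j\ge1}\fn_j$ is a finite-dimensional graded Lie algebra acting by derivations in $B\partial_f$. Finally, PBW fails for $L$.

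This class is not empty. In choice (II) of \S\ref{sec:bad}, $[\fg,\fg]$ acts trivially on $A$ and $\lambda$ vanishes on $A\otimes\fg_{\ge4}$. So we may pass to $\fn=\fg/\fg_{\ge4}$, and $w$ remains non-zero in the quotient.

\begin{lemma}\label{lem:sat}
For each $L\in\mathcal B$ there is $L'\in\mathcal B$, over $A'=A[s_1,s_2,s_3]$, which is a subalgebra of $A'\otimes(\C\partial_f\oplus\fh')$ for a finite-dimensional nilpotent Lie algebra $\fh'$ acting trivially on $A'$. If $L$ is torsion free, the cokernel of this inclusion is torsion free.
\end{lemma}

\begin{proof}
Let $C=\C[s,z]/(\sum_{i=1}^3s_iz_i-1)$, and let $C_j\subset C$ be the image of the polynomials that are homogeneous of degree $j$ in $z$. Then $C_j\cong\C[s]\otimes\C[z]_j$ and $C_0\subset C_1\subset\cdots$. The successive quotients are the graded pieces of the domain $\C[s,z]/(\sum s_iz_i)$, so $C/C_0$ is torsion free over $\C[s]$. For the nilpotent Lie algebra $\fh=\bigoplus\fn_j\otimes\C[z]_j$ we have
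\[
A'\otimes\fh=\bigoplus_jA\otimes\fn_j\otimes C_j\subset P\otimes C .
\]

Let $L_1\subset A'\otimes\fh$ consist of the elements whose image in $L\otimes C$ lies in $L\otimes C_0=L[s]$. Their anchors lie in $A'\partial_f$. Hence $L_1$ is closed under the $C$-bilinear bracket of $P\otimes C$, and $p\mapsto(\rho(p),p)$ embeds it as a subalgebra of $A'\otimes(\C\partial_f\oplus\fh)$. The cokernel is an extension of a submodule of $L\otimes(C/C_0)$ by $A'$, so it is torsion free if $L$ is. We have $P\subset L_1$. For $k\in K$ we also have $kz_i\in L_1$, so
\begin{equation}\label{eq:Ks}
k=\sum s_i(kz_i)\in(s_1,s_2,s_3)L_1 .
\end{equation}

Let $M$ be the $A'$-module with generators $m_{ab}$, $1\le a,b\le3$, and relations $\sum_bs_bm_{ab}=0$. The Koszul complex of $s_1,s_2,s_3$ embeds $M$ in $A'\otimes\C^9$, with cokernel three copies of the ideal $(s_1,s_2,s_3)$. Put $\fh'=\fh\oplus\C^9$, with $\C^9$ central, and $L'=L_1\oplus M$. This is a subalgebra with the stated property of the cokernel. The $m_{ab}$ and $s_b$ are central in $U(L')$, and $\Delta=\det(m_{ab})$ is killed by each $s_b$, by Cramer's rule.

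As PBW fails for $L$, there is $\eta\in KU(P)$ whose symbol $\bar\eta\in\Sym P$ has non-zero image in $\Sym L$. By \eqref{eq:Ks}, $\Delta\eta=0$ in $U(L')$. So $\Delta\bar\eta$ lies in the kernel of $\Sym L'\to\Gr U(L')$. On the other hand, mapping $L_1$ to $L[s]$ and setting $s=0$ gives a homomorphism from $\Sym L'$ to the polynomial ring $(\Sym L)[m_{ab}]$, in which $\Delta\bar\eta\ne0$. Thus PBW fails for $L'$.

It remains to present $L'$ in the required form. The kernel of $L'\to L[s]$ has zero anchor, and $\fn$ generates $L[s]$. So $L'$ is generated, as a module, by finitely many elements of $B[s]\partial_f\oplus(A'\otimes\fh')$. They generate a nilpotent Lie algebra. Indeed, a non-zero bracket of their components has boundedly many entries from $A'\otimes\fh'$, as $\fh'$ is nilpotent. It then has boundedly many entries from $B[s]\partial_f$, as each of these lowers the degree in $f$. Hence $L'$ is a quotient of $A'\otimes\fn'$ for a finitely generated free nilpotent Lie algebra $\fn'$, and $L'\in\mathcal B$.
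\end{proof}

One application of the lemma gives a torsion free member of $\mathcal B$. A second gives a member $L''\subset A''\otimes(\C\partial_f\oplus\fh'')$ with torsion free cokernel. Realize $\fh''$ by left invariant vector fields on its unipotent group $G$. Then $\C\partial_f\oplus\fh''$ spans a subbundle of the tangent bundle of the affine space $X=\operatorname{Spec}A''\times G$. By flatness, $\cF=\cO_X\otimes_{A''}L''$ is an involutive subsheaf of $\cT_X$ with torsion free quotient. By faithful flatness, a non-zero element of the kernel of $\Sym L''\to\Gr U(L'')$ remains non-zero in $\Sym\cF_x$ for some $x\in X$, and it maps to zero in $\Gr U(\cF_x)$. This completes the proof of Theorem \ref{thm:sharp}.

\end{document}
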